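\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}

\newcommand{\R}{\mathds R}
\newcommand{\Pp}{\mathds P}
\newcommand{\Ee}{\mathds E}
\newcommand{\I}{\mathds 1}
\newcommand{\dd}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\allowdisplaybreaks
\title[Optimal dimension-free contraction rates]{Optimal dimension-free Kantorovich contraction rates for Euler schemes with general noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
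\maketitle

\begin{abstract}
We determine the best dimension-free rate of $L^1$-Wasserstein contraction for Markov chains with additive noise whose drift is contractive only at distances larger than $R$. The rate is governed by one functional $\cI$ of the noise law, the optimal constant in a Cram\'er--Rao inequality with a gradient term. No density or moment is assumed. For small steps and independent copies of a given noise, the optimal rate is $\exp(-(1+o(1))\cI R^2/8)$ if the noise is symmetric or diffusively scaled. In the remaining cases we find the exponent up to a factor of two. Every noise satisfying a Poincar\'e inequality turns out to have the Gaussian exponent. For independent $\alpha$-stable coordinates we compute the exponent in closed form. It is again quadratic in $R$, so in high dimension such heavy tails do not remove the exponential slowdown.
\end{abstract}

\section{Introduction}\label{s1}

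Let $(S,\dd)$ be a Polish space. The Kantorovich distance between two probability measures on $S$ is
$$W_\dd(\nu,\nu')=\inf\{\Ee\,\dd(X,Y):\ X\sim\nu,\ Y\sim\nu'\},$$
and we write $W_1$ when $\dd$ is the Euclidean metric. Markov kernels that shrink such a distance by a fixed factor were considered by Dobrushin \cite{D70}. They are the positively curved chains of Ollivier \cite{O09}, and the contraction rate controls the error of Monte Carlo averages \cite{JO10}.

This paper is about chains on $\R^d$ of the form
\begin{equation}\label{chain}
X_{n+1}=F(X_n)+\zeta_{n+1},
\end{equation}
where the $\zeta_n$ are independent with law $\mu$. The main example is the Euler scheme with step $h$, for which $F(x)=x+hb(x)$ and $\zeta=h^{1/\alpha}\xi$. The map $F$ may expand distances by the factor $e^{Lh}$, and it contracts by the factor $e^{-Kh}$ only at distances at least $R$; see Assumption {\bf(C)} below. Writing $P$ for the transition kernel, one asks for
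\begin{equation}\label{contr}
W_1(\nu P^n,\nu'P^n)\le Me^{-\lambda nh}\,W_1(\nu,\nu')\quad\text{for all }n,\nu,\nu'.
\end{equation}
For Gaussian noise, reflection coupling gives constants that do not depend on $d$. With unit variance per unit time, $\lambda$ behaves like $\exp(-LR^2/4)$. This is due to Eberle \cite{E16} for diffusions, and to Eberle and Majka \cite{EM19} and De Bortoli and Durmus \cite{DD19} in discrete time. See \cite{LMM,Mo26} for $L^p$ versions under further conditions. For SDEs with jumps, \cite{W16,M17,LW19} require a rotationally invariant component, or an overlap of the L\'evy measure with its translates.

\smallskip

Our starting point is the work of Huang, Majka and Wang \cite{HMW}. They proved Kantorovich contractions for any noise law that overlaps with its small translates, and they proposed to compare noises through the resulting rates. Their motivation was the use of heavy tails in sampling algorithms \cite{S17,NSR19}. The overlap, however, does not capture the rate. For noise uniform on a cube it leads to a rate that is exponentially small in $d$. For two or more independent stable coordinates the bounds degenerate as $h\to0$. Moreover, a comparison of two noises needs upper bounds on the rate as well as lower ones.

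We identify the quantity that does govern the rate. For $\Lambda>1$, let $\cI_\mu(\Lambda)\in(0,\infty]$ be the least $I$ such that
\begin{equation}\label{CR}
\Lambda^2|\mu(\nabla f)|^2\le\mu(|\nabla f|^2)+I\Var_\mu(f),\qquad f\in C^1_b(\R^d).
\end{equation}
Here $C_b^1$ consists of the bounded functions with bounded continuous gradient. Let $\lambda_*(\mu)$ be the \emph{optimal dimension-free rate}: the supremum of all $\lambda>0$ for which \eqref{contr} holds, with one $M<\infty$, for every $N\ge1$, the noise $\mu^{\otimes N}$ and every admissible $F$ on $\R^{dN}$. We put $\sup\emptyset=0$. Our results are the following.
\begin{itemize}
\item For every noise law with $\cI_\mu<\infty$ and small enough steps, \eqref{contr} holds with constants that depend on the noise only through $\cI_\mu$ (Theorem \ref{main}). A converse holds for every noise law (Theorem \ref{conv}). For symmetric $\mu$ the two theorems give
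$$\log(1/\lambda_*)\sim\tfrac18\,\cI_\mu(e^{Lh})R^2,$$
up to an arbitrarily small relative change of $L$. Without symmetry the two exponents agree within a factor of two.

\item If $\zeta=\sqrt h\,\xi$, symmetry is not needed. Every random vector $\xi$ has an effective temperature $T(\xi)$, and the exponent is $LR^2/(4T(\xi))$ (Theorem \ref{diff}). Under a Poincar\'e inequality $T(\xi)$ is the smallest eigenvalue of the covariance matrix. So the Gaussian exponent extends to all log-concave noises, and to some singular ones. In general $T(\xi)$ is smaller than the central limit theorem suggests.

\item For independent symmetric $\alpha$-stable coordinates, which is the noise used in \cite{S17,NSR19}, the exponent is
\begin{equation}\label{Talpha}
\Theta_\alpha=\frac{R^2}8\Big(\frac{2L}{k_\alpha}\Big)^{2/\alpha},\qquad k_\alpha=\frac{\sqrt\pi\,\Gamma(1+\alpha/2)}{\Gamma((1+\alpha)/2)}
\end{equation}
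(Theorem \ref{stable}). For large $L$ this exceeds the Gaussian exponent. The same theorem gives a dimension-free contraction for SDEs driven by cylindrical stable processes.
\end{itemize}

The exact constants refer to Assumption {\bf(C)}, which restricts the drift from one side only. For drifts with two-sided Lipschitz constant $L$, Theorem \ref{lip} shows that the order $L^{2/\alpha}R^2$ persists. The converse results concern noises made of independent blocks, so they do not conflict with the discussion of rotationally invariant stable noise in \cite{HMW}.

Several ingredients come from earlier work. Inequalities like \eqref{CR} were related to the Hellinger--Kantorovich distance of \cite{LMS} by Baudoin and Eldredge \cite{BE}, using the Hamilton--Jacobi method of \cite{BGL,Ku}. The trade-off between the two terms on the right of \eqref{CR} is studied in statistics by Jaffe, Yang, Garc\'ia Trillos and Sen \cite{JYGS}. Paying in entropy to move two chains together is the idea behind shifted divergences \cite{FMTT,AT,BFG}. Section \ref{s2} is a variant of the weak Harris theorem \cite{HMS}. To our knowledge, the passage from \eqref{CR} to large displacements without loss in the constant (Lemma \ref{step}), the converse, and the resulting formulas are new.

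Section \ref{s2} contains a contraction criterion on metric spaces. Section \ref{s3} applies it to \eqref{chain}, proves the converse, and treats the two scalings. The constant $k_\alpha$ is computed in the appendix.

\section{Strict Kantorovich contractions for Markov chains}\label{s2}

Let $Q$ be a Markov kernel on $(S,\dd)$, and write $\osc f=\sup f-\inf f$. We use Kantorovich--Rubinstein duality with bounded test functions, which needs no moment assumption. We also use a decomposition. Suppose $f$ is bounded and $|f(x)-f(y)|\le s+a\,\dd(x,y)$ for all $x,y$. Then $f_1(x)=\inf_y\{f(y)+a\,\dd(x,y)\}$ and $f_2=f-f_1$ satisfy
\begin{equation}\label{split}
\Lip f_1\le a,\qquad 0\le f_2\le s.
\end{equation}

\noindent{\bf Assumption (A)} {\it There are constants $r_1>0$, $G\ge1$ and $\theta\in(0,1]$ with the following properties.
\begin{itemize}
\item[{\rm(a1)}] $\Lip Qf\le\min\{G\Lip f,\ \frac18\Lip f+Gr_1^{-1}\osc f\}$ for all bounded Lipschitz $f$.
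\item[{\rm(a2)}] If $\dd(x,y)\le4r_1$, then some coupling $(X,Y)$ of $Q(x,\cdot)$ and $Q(y,\cdot)$ satisfies $\Pp(\dd(X,Y)\le r_1/(20G))\ge\theta$.
\item[{\rm(a3)}] $W_\dd(Q(x,\cdot),Q(y,\cdot))\le\max\{r_1,\dd(x,y)/4\}$ for all $x,y$.
\end{itemize}}

Define
\begin{equation}\label{rho}
\rho(x,y)=\min\Big\{\frac{5G}{r_1}\dd(x,y),\ 1+\frac{\theta}{4r_1}\dd(x,y)\Big\}.
\end{equation}
This is a concave increasing function of $\dd$, hence a metric, and $\theta\dd/(4r_1)\le\rho\le5G\dd/r_1$.

\begin{theorem}\label{harris}
Under Assumption {\bf(A)}, $W_\rho(\nu Q,\nu'Q)\le(1-\theta/4)W_\rho(\nu,\nu')$ for all $\nu,\nu'$. Consequently
$$W_\dd(\nu Q^k,\nu'Q^k)\le20G\theta^{-1}(1-\theta/4)^kW_\dd(\nu,\nu'),\qquad k\ge0.$$
\end{theorem}

\begin{proof}
Rescale so that $r_1=1$. Let $f$ be bounded and $1$-Lipschitz for $\rho$. By \eqref{split}, $f=f_1+f_2$ with $\Lip f_1\le\theta/4$, $0\le f_2\le1$ and $\Lip f_2\le6G$. Put $r=\dd(x,y)$ and $D=|Qf(x)-Qf(y)|$.

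(1) For all $r$, (a1) gives $D\le(G\theta/4+6G/8+G)r\le\frac12\cdot5Gr$.

(2) If $r\le4$, then $f_2$ contributes at most $1-\theta/2$ by (a2), and $f_1$ at most $\theta/4$ by (a3). Thus $D\le1-\theta/4$.

(3) If $r>4$, then (a3) gives $D\le1+\theta r/16\le(1-\theta/4)(1+\theta r/4)$, because $\theta r/4\ge\theta$.

Hence $D\le(1-\theta/4)\rho(x,y)$ in all cases, and duality finishes the proof.
\end{proof}

\begin{remark}
The couplings in (a2) and (a3) need not be related. In particular, nothing is required of the first coupling on the event where it fails.
\end{remark}

\section{Applications: Euler schemes of SDEs}\label{s3}

Fix $h,R>0$ and $0<K\le L$. The admissible maps in \eqref{chain} are those satisfying the following.

\noindent{\bf Assumption (C)}{\it
\begin{itemize}
\item[{\rm(c1)}] $|F(x)-F(y)|\le e^{Lh}|x-y|$ for all $x,y$.
\item[{\rm(c2)}] $|F(x)-F(y)|\le e^{-Kh}|x-y|$ whenever $|x-y|\ge R$.
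\end{itemize}}
\noindent For example, let $b$ have Lipschitz constant $L_b$ and satisfy
\begin{equation}\label{drift}
\langle x-y,b(x)-b(y)\rangle\le\begin{cases}L|x-y|^2,&|x-y|<R,\\-K|x-y|^2,&|x-y|\ge R.\end{cases}
\end{equation}
Then for small $h$ the map $x+hb(x)$ satisfies {\bf(C)} with $L+hL_b^2/2$ and $K-hL_b^2/2$ in place of $L$ and $K$.

Put $r_1=e^{Lh}R$. By induction, two copies of \eqref{chain} driven by the same noise satisfy
\begin{equation}\label{sync}
|X_n-Y_n|\le\max\{r_1,\ e^{-Knh}|X_0-Y_0|\}.
\end{equation}
Below, $C$ denotes universal constants, and $\chi_t$ is the projection of $\R$ onto $[-t,t]$.

\subsection{General case}
It is convenient to use a second form of \eqref{CR}. For $I>0$ let
$$\Delta_\mu(I)=\inf\big\{\mu(|\nabla f-e|^2+If^2):\ |e|=1,\ f\in C_b^1(\R^d)\big\}.$$
By homogeneity, $\mu(|\nabla f-w|^2+If^2)\ge|w|^2\Delta_\mu(I)$ for all $w\in\R^d$.

\begin{lemma}\label{basic}
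{\rm(i)} Inequality \eqref{CR} holds if and only if $\Delta_\mu(I)\ge1-\Lambda^{-2}$.

{\rm(ii)} $\Delta_{\mu_1\otimes\cdots\otimes\mu_N}=\min_i\Delta_{\mu_i}$.

{\rm(iii)} The function $\Delta_\mu(I)/I$ is non-increasing. If $\mu\ge p\mu'$, then $\Delta_\mu\ge p\Delta_{\mu'}$. Multiplying the noise by $c>0$ replaces $\Delta_\mu(I)$ by $\Delta_\mu(c^2I)$.
\end{lemma}

\begin{proof}
(i) Let $m=\mu(\nabla f)$. Under \eqref{CR},
$$\mu(|\nabla f-e|^2+If^2)\ge\Lambda^2|m|^2-2\langle m,e\rangle+1\ge1-\Lambda^{-2}.$$
Conversely, if $m\ne0$, test $\Delta_\mu(I)$ with $(f-\mu(f))/(\Lambda^2|m|)$ and $e=m/|m|$.

(ii) Let $f_i$ be the conditional expectation of $f$ given the $i$-th block, centred, and write $e=(e_1,\dots,e_N)$. The $f_i$ are orthogonal projections of $f$ onto mutually orthogonal subspaces. Together with Jensen's inequality, this bounds the functional from below by
$$\sum_i\mu_i(|\nabla f_i-e_i|^2+If_i^2)\ge\sum_i|e_i|^2\Delta_{\mu_i}(I).$$
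Functions of a single block give the opposite bound.

(iii) These follow directly from the definition.
\end{proof}

For the rest of this subsection fix $\eps\in(0,1/2]$, and put $\Lambda=e^{(1+\eps)Lh}$ and $\delta=1-\Lambda^{-2}$. We assume the following about the noise.
\begin{itemize}\it
\item[{\rm(c3)}] The number $I<\infty$ satisfies $I\ge\cI_\mu(\Lambda)$, and $\Theta:=IR^2/8$ satisfies $Lh(1+\Theta)\le\eps/40$.
\end{itemize}
The next condition is optional. We put $\iota=1$ if it holds and $\iota=2$ otherwise.
\begin{itemize}\it
\item[{\rm(c4)}] Either $\mu$ is symmetric, or $(1-\eps)\Delta_\mu(I')/I'\ge\delta/I$ for $I'=(1+3\Theta\eps^{-3})I$.
\end{itemize}

\begin{lemma}\label{grad}
Assume {\bf(C)} and {\rm(c3)}, and let $G=3e^{2/\eps}+\sqrt I\,r_1$. For all bounded Lipschitz $f$ and $k\ge0$,
$$\Lip P^kf\le e^{-\eps Lkh}\Lip f+\tfrac12\sqrt I\osc f,\qquad\Lip P^kf\le G\Lip f.$$
\end{lemma}

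\begin{proof}
Let $N_s(f)$ be the essential supremum of $s|\nabla f|^2+If^2$ with respect to Lebesgue measure. For $f\in C_b^1$ put $g(x)=\mu(f(x+\cdot))$. If $s\le1$, then \eqref{CR} gives
$$s\Lambda^2|\nabla g(x)|^2+Ig(x)^2\le\mu\big((s|\nabla f|^2+If^2)(x+\cdot)\big)\le N_s(f).$$
Since $Pf=g\circ F$, we get $N_{s/\gamma}(Pf)\le N_s(f)$ with $\gamma=e^{-2\eps Lh}$. This extends to bounded Lipschitz $f$, because $N_s$ does not increase under mollification and is lower semicontinuous under uniform convergence. Starting from $s=\gamma^k$ we find
$$(\Lip P^kf)^2\le\gamma^k(\Lip f)^2+I\|f\|_\infty^2.$$
Adding a suitable constant to $f$ gives the first bound.

For the second, let $\Lip f\le1$ and $m=\lceil(\eps Lh)^{-1}\rceil$. If $k\le m$, then (c1) gives $\Lip P^kf\le e^{2/\eps}$. Let $k>m$, and suppose inductively that $u=P^{k-m}f$ has $\Lip u\le G$. By \eqref{sync} and \eqref{split}, $u=u_1+u_2$ with $\Lip u_1\le1$, $\osc u_2\le r_1$ and $\Lip u_2\le G+1$. Therefore
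$$\Lip P^mu\le e^{2/\eps}+\tfrac12(G+1)+\tfrac12\sqrt I\,r_1\le G.\qedhere$$
\end{proof}

The next lemma is the main step. A \emph{tilted pair} is a random vector $(\zeta,\zeta')$ whose marginals have densities $\rho_0$ and $\rho_1$ with respect to $\mu$. Put $\ell_0=\log\rho_0(\zeta)$, $\ell_1=\log\rho_1(\zeta')$, $H_i=\Ee\ell_i\ge0$ and $V_i=\Var\ell_i$. The \emph{cost} of the pair is
$$\mathcal E=\frac{1-\eps}{\iota}\max\{H_0,H_1\}+\frac\eps8(V_0+V_1).$$

\begin{lemma}\label{step}
Assume {\rm(c3)}. Let $\beta=I/8$, $|v|\le r_1$ and $\kappa=\delta\beta|v|^2$. Then there is a tilted pair with
\begin{equation}\label{onestep}
\mathcal E+\beta\,\Ee|v+\zeta-\zeta'|^2\le\beta|v|^2-\kappa+\kappa^2.
\end{equation}
\end{lemma}

\begin{proof}
(1) \emph{Duality.} Put $w=Iv/2$, so that $\delta|w|^2/I=2\kappa$. For $J\ge I$ let
$$c_J(z,z')=\langle w,z-z'\rangle+\tfrac J4|z-z'|^2.$$
Then $c_J\ge c_I=2\beta(|v+z-z'|^2-|v|^2)$. For bounded Lipschitz $g$, let $g_0=g$ and
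$$g_t(z)=\inf_{z'}\Big\{g(z')+\langle w,z-z'\rangle+\frac J{4t}|z-z'|^2\Big\},\qquad0<t\le1.$$
For non-negative $\rho_0,\rho_1\in L^2(\mu)$ define
$$\mathcal T_J(\rho_0,\rho_1)=\sup_g\mu(g_1\rho_0-g_0\rho_1).$$
This is $+\infty$ if the masses differ. Otherwise, by Kantorovich duality \cite[Theorem 1.3]{V}, it is the minimum of $\int c_J\,d\pi$ over all measures $\pi$ with marginals $\rho_0\mu$ and $\rho_1\mu$.

We use the minimax theorem in the following form \cite[Theorem 2.4]{LMS}. If a real function on a product of two convex sets is convex with compact sublevel sets in the first variable and concave in the second, then $\min\sup=\sup\min$. We apply it in the weak topology of $L^2(\mu)$, noting that $g\mapsto g_1$ is concave.

By the Hopf--Lax formula \cite[Section 3.3]{Ev}, $g_t(z)$ is bounded, Lipschitz in $(t,z)$, and solves $-\partial_tg_t=|\nabla g_t-w|^2/J$ almost everywhere. Mollification in $z$ changes $g_0$ and $g_1$ by a uniformly small amount. So, by Jensen's inequality, in proving \eqref{dual1} and \eqref{dual2} below we may assume that $g_t$ is smooth in $z$ and that
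$$u_t:=-\partial_tg_t\ge|\nabla g_t-w|^2/J\quad\text{for every $z$ and almost every $t$.}$$
Then $f=\int_0^1g_t\,dt$ belongs to $C_b^1$, satisfies $g_1\le f\le g_0$, and
\begin{equation}\label{HJ}
\frac{|\nabla f-w|^2}J\le\Big(\int_0^1\sqrt{u_t}\,dt\Big)^2\le g_0-g_1.
\end{equation}

(2) \emph{General and symmetric laws.} Take $J=I$. Define
$$\Psi(s)=e^s-1\ \text{ for }s\le0,\qquad\Psi(s)=s^2+1-e^{-s}\ \text{ for }s\ge0.$$
This function is convex and increasing, and $\Psi(s)+\Psi(-s)=s^2$. We claim that
\begin{equation}\label{dual1}
\mu\big(\Psi(g_0)+\Psi(-g_1)\big)\ge2\kappa.
\end{equation}
At each point $z$ we have $g_0-f=\int_0^1(1-t)u_t\,dt$ and $f-g_1=\int_0^1tu_t\,dt$. Convexity gives
$$\Psi(g_0)+\Psi(-g_1)\ge f^2+\int_0^1q_tu_t\,dt,\qquad q_t=(1-t)\Psi'(f)+t\Psi'(-f).$$
If $s=|f|>0$, then
$$\int_0^1\frac{dt}{q_t}=\frac{\log(1+2se^s)}{2s}\le1,$$
because $s\le\sinh s$. If $f=0$, then $q_t=1$. By the Cauchy--Schwarz inequality and \eqref{HJ},
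$$\Psi(g_0)+\Psi(-g_1)\ge f^2+|\nabla f-w|^2/I.$$
The integral of the right side is at least $|w|^2\Delta_\mu(I)/I\ge2\kappa$. This proves \eqref{dual1}.

For $t\ge0$ let $\Phi(t)=\sup_s\{st-\Psi(s)\}$, which has quadratic growth. Since $\Psi(s)\le e^s-1$ and $\Psi(s)\le s+s^2$,
\begin{equation}\label{Phi}
\Phi(t)\ge t\log t-t+1,\qquad\Phi(t)\ge\tfrac14(t-1)^2\ge\tfrac14t\log^2t.
\end{equation}
By the minimax theorem and \eqref{dual1},
$$\min_{\rho_0,\rho_1}\big\{\mu(\Phi(\rho_0)+\Phi(\rho_1))+\mathcal T_I(\rho_0,\rho_1)\big\}=-\inf_g\mu\big(\Psi(g_0)+\Psi(-g_1)\big)\le-2\kappa.$$
Thus there is a finite measure $\pi$, with marginals $\rho_0\mu$ and $\rho_1\mu$, such that
\begin{equation}\label{primal}
\mu(\Phi(\rho_0)+\Phi(\rho_1))+\int c_I\,d\pi\le-2\kappa.
\end{equation}
Its mass $p$ is positive, since $\Phi(0)=1$. If $\mu$ is symmetric, we average $\pi$ with its image under $(z,z')\mapsto(-z',-z)$. This preserves \eqref{primal} by convexity, and it ensures $\rho_1(z)=\rho_0(-z)$.

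Let $(\zeta,\zeta')$ have law $\pi/p$. Then
$$p^{-1}\mu(\rho_i\log\rho_i-\rho_i+1)=H_i+\log p-1+p^{-1},\qquad p^{-1}\mu(\rho_i\log^2\rho_i)\ge V_i.$$
Combine the two bounds in \eqref{Phi} with weights $1-\eps$ and $\eps$, and divide \eqref{primal} by $2p$. We obtain
\begin{align*}
\frac{1-\eps}2(H_0+H_1)+\frac\eps8(V_0+V_1)+\frac12\Ee c_I(\zeta,\zeta')&\le-\frac\kappa p-(1-\eps)\Big(\log p-1+\frac1p\Big)\\
&\le-(1-\eps)\log\Big(1+\frac\kappa{1-\eps}\Big)\le-\kappa+\kappa^2,
\end{align*}
where we maximised over $p$. This is \eqref{onestep} with $\iota=2$. In the symmetric case $H_0=H_1$, so it holds with $\iota=1$.

(3) \emph{The second alternative in {\rm(c4)}.} Take $J=I'$, and note that $|w|^2\le3\Theta I\le\eps^3J$. We claim that
\begin{equation}\label{dual2}
\min_{|\varphi|\le\eps}\mu\big(\varphi^2+g_1(1+\varphi)-g_0(1-\varphi)\big)\le-2\kappa.
\end{equation}
Let $\bar f=\eps\tanh(f/\eps)$ and $\varphi=-\bar f$. We have $|g_0+g_1-2f|\le g_0-g_1$ and $f\bar f\ge\bar f^2$. So by \eqref{HJ} the integrand in \eqref{dual2} is at most $-\bar f^2-(1-\eps)|\nabla f-w|^2/J$. Next, $\nabla\bar f-w$ is a convex combination of $\nabla f-w$ and $-w$, in which $-w$ has weight $\bar f^2/\eps^2$. Hence
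$$|\nabla\bar f-w|^2\le|\nabla f-w|^2+\eps J\bar f^2.$$
The integrand is therefore at most $-(1-\eps)(\bar f^2+|\nabla\bar f-w|^2/J)$, and (c4) gives \eqref{dual2}.

By the minimax theorem there is a $\varphi$ with $|\varphi|\le\eps$ and $\mu(\varphi^2)+\mathcal T_J(1+\varphi,1-\varphi)\le-2\kappa$. In particular $\mu(\varphi)=0$, and an optimal plan is the law of a tilted pair. For $|t|\le1/2$ we have $(1+t)\log(1+t)-t\le\frac12t^2(1+|t|/2)$. Thus $H_i\le\frac12(1+\eps/2)\mu(\varphi^2)$, while $V_i\le\mu(\varphi^2)$ by the last inequality in \eqref{Phi}. It follows that $\mathcal E\le\frac12\mu(\varphi^2)$ with $\iota=1$. Since $c_I\le c_J$, this proves \eqref{onestep}.
\end{proof}

\begin{theorem}\label{main}
Let $\mu$ be any probability measure on $\R^d$, and assume {\bf(C)} and {\rm(c3)}. Then \eqref{contr} holds with
$$\lambda=Ke^{-\Xi},\qquad M=e^{\Xi},\qquad\Xi=\iota(1+7\eps)\frac{IR^2}8+\frac C\eps,$$
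where $C$ is universal. The same constants work for every $\mu^{\otimes N}$, so $\lambda_*(\mu)\ge Ke^{-\Xi}$.
\end{theorem}

\begin{proof}
Take $G$ from Lemma \ref{grad}, and put
$$n_1=\Big\lceil\frac2{Kh}\Big\rceil,\qquad n_2=\Big\lceil\frac{\log(400G^2/\eps)}{\eps Kh}\Big\rceil,\qquad n=n_1+n_2.$$
The kernel $Q=P^n$ satisfies (a1) by Lemma \ref{grad} and (a3) by \eqref{sync}. It remains to verify (a2).

(1) \emph{One step.} We choose for each $(x,y)$ a tilted pair such that
\begin{equation}\label{lyap}
\mathcal E+\beta\,\Ee|F(x)+\zeta-F(y)-\zeta'|^2\le(1-\eps Kh)\beta|x-y|^2.
\end{equation}
Let $r=|x-y|$. If $r=0$ or $r\ge R$, take $\zeta=\zeta'\sim\mu$, which has zero cost. If $0<r<R$, apply Lemma \ref{step} with $v=F(x)-F(y)$. By (c1), (c3) and $\delta\le3Lh$,
$$\beta|v|^2-\kappa\le e^{-2\eps Lh}\beta r^2\le(1-\tfrac32\eps Lh)\beta r^2,\qquad\kappa^2\le10(Lh)^2\Theta\beta r^2\le\tfrac14\eps Lh\beta r^2.$$
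So \eqref{lyap} holds strictly, and the same pair works in a neighbourhood of $(x,y)$. Passing to a countable subcover makes the choice measurable.

(2) \emph{Many steps.} Let $|x-y|\le4r_1$. Starting from $(x,y)$, define $X_k=F(X_{k-1})+\zeta_k$ and $Y_k=F(Y_{k-1})+\zeta'_k$. In the first $n_1$ steps take $\zeta_k=\zeta_k'\sim\mu$, so that $|X_{n_1}-Y_{n_1}|\le r_1$. Afterwards, given the past, draw $(\zeta_k,\zeta'_k)$ as the pair attached to $(X_{k-1},Y_{k-1})$. Write $\ell_{i,k}$, $H_{i,k}$, $V_{i,k}$ and $\mathcal E_k$ for the corresponding quantities. Iterating \eqref{lyap} gives
$$\Ee\sum_{k\le n}\mathcal E_k\le\beta r_1^2\le\Theta+1,\qquad\Ee|X_n-Y_n|^2\le\frac{\eps r_1^2}{400G^2}.$$
In particular the event $A=\{|X_n-Y_n|\le r_1/(20G)\}$ has probability at least $1-\eps$.

(3) \emph{Removing the tilt.} Let $\mathcal L_i=\sum_k\ell_{i,k}$ and $\mathcal L=\max\{\mathcal L_0,\mathcal L_1,0\}$. For $f\ge0$, the conditional expectation of $e^{-\ell_{0,k}}f(\zeta_k)$ given the past is at most $\mu(f)$. By induction $\Ee[e^{-\mathcal L_0}f(X_n)]\le Qf(x)$, and likewise $\Ee[e^{-\mathcal L_1}f(Y_n)]\le Qf(y)$. Hence the marginals of the measure
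$$\Ee\big[\I_Ae^{-\mathcal L};\,(X_n,Y_n)\in\cdot\,\big]$$
are dominated by $Q(x,\cdot)$ and $Q(y,\cdot)$. It can be completed to a coupling by adding the normalised product of the two remainders.

To bound its mass, note that $\mathcal L_i-\sum_kH_{i,k}$ is a sum of martingale differences with conditional variances $V_{i,k}$. Put $\bar V=\Ee\sum_k(V_{0,k}+V_{1,k})$. Since $\sqrt{\bar V}\le\eps\bar V/8+2/\eps$,
$$\Ee\mathcal L\le\Ee\sum_k\max\{H_{0,k},H_{1,k}\}+\sqrt{\bar V}\le\frac{\iota(\Theta+1)}{1-\eps}+\frac2\eps.$$
Jensen's inequality conditionally on $A$ now gives
$$\Ee[\I_Ae^{-\mathcal L}]\ge\tfrac12\exp\Big(-\frac{\Ee\mathcal L}{1-\eps}\Big)\ge\exp\Big(-\iota(1+6\eps)\Theta-\frac C\eps\Big)=:\theta.$$
This is (a2).

(4) \emph{Conclusion.} Apply Theorem \ref{harris}, and use $\Lip P^kf\le G\Lip f$ for the steps left over after division by $n$. We get \eqref{contr} with $M=30G^2/\theta$ and $\lambda=\theta/(4nh)$. The stated constants follow from $G\le\exp(\eps\Theta/4+C/\eps)$ and $Knh\le CG/\eps^2$. The last assertion follows from Lemma \ref{basic}(ii).
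\end{proof}

\begin{remark}
The proof shows that $P^n$ is a strict Kantorovich contraction for the metric \eqref{rho}. The restriction on $h$ in (c3) is of the right order. Let $\zeta$ be uniform on $[-\sqrt h,\sqrt h]$, so that one can take $\Theta$ of order $LR^2$ (Lemma \ref{poinc}). Let $F(x)=\chi_D(e^{Lh}x)$ with $D=e^{-Lh}R/2$. Once $L^2R^2h$ exceeds a large constant, the chains started at $D$ and $-D$ remain forever within $\sqrt h$ of their starting points.
\end{remark}

\subsection{Optimality of the rate}
A function that violates \eqref{CR} yields an estimator of location which is accurate and has a small Lipschitz constant. We use that estimator as the map $F$.

\begin{theorem}\label{conv}
Let $\mu$ be any probability measure on $\R^d$. Suppose that $Lh\le1/4$ and
$$\Theta_-:=e^{-4Lh}\,\frac{\cI_\mu(e^{Lh})R^2}8>2.$$
Then $\lambda_*(\mu)\le16L\sqrt{\Theta_-}\,e^{-\Theta_-}$. If $\cI_\mu(e^{Lh})=\infty$, then $\lambda_*(\mu)=0$.
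\end{theorem}

\begin{proof}
Let $\Lambda=e^{Lh}$ and $D=R/(2\Lambda)$. Fix $I<\cI_\mu(\Lambda)$ with $IR^2/(8\Lambda^4)\ge2$, and a function $f$ violating \eqref{CR}. After mollifying and normalising, we may assume that $f$ has a bounded Hessian, that $\mu(f)=0$, and that $e=\mu(\nabla f)$ is a unit vector. Put $q^2=\mu(|\nabla f|^2)\ge1$ and $\sigma^2=\mu(f^2)$. Since $\Lambda^2>q^2+I\sigma^2$, we can choose $a$ and $q'$ with
$$1<a<\Lambda/q,\qquad1-a^{-2}>I\sigma^2/\Lambda^2,\qquad q<q'<\Lambda/a.$$

(1) \emph{The maps.} On $(\R^d)^N$ let
$$u=N^{-1/2}(e,\dots,e),\qquad S(x)=N^{-1/2}\sum_if(x_i),\qquad\Omega_N=\{|\nabla S|\le q'\}.$$
The Hessian of $S$ has operator norm $O(N^{-1/2})$. Hence $\chi_D(aS)$ is $\Lambda$-Lipschitz on $\Omega_N$ for large $N$. Indeed, Taylor's formula handles points at distance at most $R$, and the bound $2D\le R$ handles the others. Extend this function to a $\Lambda$-Lipschitz function $\tau_N:(\R^d)^N\to[-D,D]$, and set $F_N=\tau_Nu$. The range of $F_N$ has diameter at most $R/\Lambda$, so $F_N$ satisfies {\bf(C)}.

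(2) \emph{The limit $N\to\infty$.} Let $\zeta\sim\mu^{\otimes N}$. By the law of large numbers, $|\nabla S(\zeta)|\to q$ and $\langle\nabla S(\zeta),u\rangle\to1$ in probability. With probability tending to one, the whole segment $\{su+\zeta:|s|\le D\}$ therefore lies in $\Omega_N$. Moreover
$$\sup_{|s|\le D}\big|\tau_N(su+\zeta)-\chi_D(a(s+S(\zeta)))\big|\to0\quad\text{in probability.}$$
By the central limit theorem, $S(\zeta)$ converges in law to $N(0,\sigma^2)$. Start the chain from $X_0=s_0u+\zeta_0$. For each fixed $n$, the variable $\tau_N(X_n)$ then converges in law to $s_{n+1}$, where
$$s_{k+1}=\chi_D\big(a(s_k+\sigma\eta_{k+1})\big)$$
and the $\eta_k$ are independent standard Gaussians. Put $\varphi_n(s)=\Ee[s_n\,|\,s_0=s]$. If \eqref{contr} holds for all $N$ with the same $M$ and $\lambda>0$, then
\begin{equation}\label{limit}
\varphi_{n+1}(D)-\varphi_{n+1}(-D)\le2D\Lambda Me^{-\lambda nh}.
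\end{equation}
If $\sigma=0$, the left side equals $2D$, so $\lambda_*=0$. We assume from now on that $\sigma>0$.

(3) \emph{The limiting chain.} Let $k(y,s)$ be the transition density of the chain $y\mapsto y/a+\sigma\eta$. This chain is reversible for $m=N(0,1/J)$, where $J=(1-a^{-2})/\sigma^2>I/\Lambda^2$. Thus $\mathcal Kg(y)=\int_{-D}^Dk(y,s)g(s)\,ds$ is self-adjoint on $L^2([-D,D],m)$. Differentiating the recursion gives $\varphi_{n+1}'(s)=\int_{-D}^D\varphi_n'(y)k(y,s)\,dy$, an instance of Siegmund duality. For $0\le g\le1$ it follows that
$$\varphi_n(D)-\varphi_n(-D)=\int_{-D}^D\mathcal K^n1(y)\,dy\ge\sqrt{2\pi/J}\,\langle\mathcal K^ng,g\rangle_m.$$
Taking $n$ even and applying Jensen's inequality to the spectral measure of $g$, we deduce from \eqref{limit} that
$$e^{-\lambda h}\ge\langle\mathcal Kg,g\rangle_m/\|g\|_m^2.$$

Let $t=JD^2/2$, so that $t\ge IR^2/(8\Lambda^4)\ge2$. Put $U(y)=e^{Jy^2/2}$ and $g=(1-e^{-t}U)_+$, which vanishes outside $[-D,D]$. A Gaussian integral gives $\int_\R k(y,s)U(s)\,ds=aU(y)$. Hence
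$$\mathcal Kg\ge g-(a-1)e^{-t}U\quad\text{on }[-D,D].$$
We have $\langle U,g\rangle_m\le2\sqrt{t/\pi}$. Also $\|g\|_m^2\ge3/8$, since $g\ge3/4$ on $\{|y|\le J^{-1/2}\}$. As $a-1\le2Lh$, we obtain
$$e^{-\lambda h}\ge1-8Lh\sqrt t\,e^{-t}\ge\tfrac12,$$
and so $\lambda\le16L\sqrt t\,e^{-t}$. This bound decreases in $t$. Letting $I\uparrow\cI_\mu(\Lambda)$ completes the proof.
\end{proof}

\subsection{Special case: diffusive scaling}
Let $\xi$ be any random vector in $\R^d$, write $\Delta_\xi$ for the functional of its law, and let $\mu_h$ be the law of $\sqrt h\,\xi$. By Lemma \ref{basic}(iii), the \emph{effective temperature}
$$T(\xi)=\lim_{I\downarrow0}\frac{\Delta_\xi(I)}I\in[0,\infty]$$
always exists.

\begin{theorem}\label{diff}
Suppose that $0<T(\xi)<\infty$ and $\Theta_0:=LR^2/(4T(\xi))>2$. Then for all sufficiently small $h$,
$$Ke^{-\Theta_0-C\sqrt{\Theta_0}}\le\lambda_*(\mu_h)\le17L\sqrt{\Theta_0}\,e^{-\Theta_0},$$
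where $C$ is universal. If $T(\xi)=0$, then $\lambda_*(\mu_h)=0$ whenever $Lh\le1/4$.
\end{theorem}

\begin{proof}
Write $T=T(\xi)$. For each $I$ we have $\Delta_{\mu_h}(I)/h=\Delta_\xi(hI)/h\to IT$ as $h\to0$. By Lemma \ref{basic}(i), $\cI_{\mu_h}(e^{Lh})\to2L/T$, and Theorem \ref{conv} gives the upper bound.

For the lower bound take $\eps=\min\{1/2,\Theta_0^{-1/2}\}$ and $I=2(1+\eps)(1+3\eps)L/T$. Then (c3) holds for small $h$. So does (c4), because its two sides, divided by $h$, tend to $(1-\eps)T$ and $T/(1+3\eps)$. Theorem \ref{main} thus applies with $\iota=1$.

If $T=0$, then $\Delta_\xi\equiv0$ by monotonicity, and so $\cI_{\mu_h}=\infty$.
\end{proof}

\begin{lemma}\label{poinc}
Suppose that $\Var f(\xi)\le C_P\,\Ee|\nabla f(\xi)|^2$ for all Lipschitz $f\in C^1$, and that the covariance matrix of $\xi$ has smallest eigenvalue $\sigma^2>0$. Then
$$\frac{\sigma^2I}{1+(\sigma^2+C_P)I}\le\Delta_\xi(I)\le\sigma^2I.$$
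Thus $T(\xi)=\sigma^2$, and the threshold for $h$ in Theorem \ref{diff} depends only on $L$, $R$, $\sigma^2$ and $C_P$.
\end{lemma}

\begin{proof}
Smooth truncations of centred linear functions give the upper bound. For the lower bound, let $\mu$ be the law of $\xi$ and $m=\mu(\nabla f)$. The Poincar\'e inequality for $f-\langle m,\cdot\rangle$ gives
$$\sigma|m|\le\Var_\mu(f)^{1/2}+C_P^{1/2}\big(\mu(|\nabla f|^2)-|m|^2\big)^{1/2}.$$
By the Cauchy--Schwarz inequality, \eqref{CR} holds with $\Lambda^2-1=\sigma^2/(I^{-1}+C_P)$. Now use Lemma \ref{basic}(i).
\end{proof}

\begin{example}
(i) Every isotropic log-concave $\xi$ has $T(\xi)=1$. The recent preprints \cite{BKL,BK} prove the Kannan--Lov\'asz--Simonovits conjecture, that is, a universal bound on $C_P$ for such laws. With that bound the admissible step size is dimension-free as well. No other statement here uses these preprints.

(ii) The uniform law on the sphere of radius $\sqrt d$ in $\R^d$, $d\ge2$, has $C_P\le2$ and $T=1$, although it is singular with respect to all its translates.

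(iii) If the law of $\xi$ dominates a multiple of the uniform law on some ball, then $T(\xi)>0$ by Lemma \ref{basic}(iii).

(iv) If $\xi$ is uniform on $[-2,-1]\cup[1,2]$, then test functions can be chosen separately on the two intervals. Hence $T(\xi)=1/12$, while the variance is $7/3$.

(v) If $\xi$ takes finitely many values, then $T(\xi)=0$, since one can prescribe $f=0$ and $\nabla f=e$ at each of them.
\end{example}

\subsection{Special case: independent stable coordinates}
Now let $\alpha\in(0,2)$, let $\xi$ be real with $\Ee e^{it\xi}=e^{-|t|^\alpha}$, and let $\mu_h$ be the law of $h^{1/\alpha}\xi$. Recall $\Theta_\alpha$ and $k_\alpha$ from \eqref{Talpha}.

\begin{theorem}\label{stable}
There is a constant $C_\alpha$, depending only on $\alpha$, such that the following holds. Suppose that $\Theta_\alpha>2$, and put $\Xi=\Theta_\alpha+C_\alpha\sqrt{\Theta_\alpha}$.

{\rm(i)} For all sufficiently small $h$,
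$$Ke^{-\Xi}\le\lambda_*(\mu_h)\le17L\sqrt{\Theta_\alpha}\,e^{-\Theta_\alpha}.$$

{\rm(ii)} Let $b$ be Lipschitz on $\R^d$ and satisfy \eqref{drift}. Let $Z$ be the L\'evy process whose coordinates at time one are independent copies of $\xi$. Then, for every $d$, the semigroup of $dX_t=b(X_t)\,dt+dZ_t$ satisfies
$$W_1(\nu P_t,\nu'P_t)\le e^\Xi\exp(-Ke^{-\Xi}t)\,W_1(\nu,\nu').$$
\end{theorem}

\begin{proof}
By Lemma \ref{const} in the appendix, $\Delta_{\mu_h}(I)/h\to k_\alpha I^{\alpha/2}$. Hence
$$\cI_{\mu_h}(e^{\ell h})\to(2\ell/k_\alpha)^{2/\alpha}\quad\text{for each }\ell>0.$$
Theorem \ref{conv} gives the upper bound in (i). The lower bound is Theorem \ref{main} with $\iota=1$, $\eps=\min\{1/2,\Theta_\alpha^{-1/2}\}$ and $I=(2(1+2\eps)L/k_\alpha)^{2/\alpha}$.

For (ii), the same $\eps$ and $I$ apply to the Euler scheme with step $h=t/n$ when $n$ is large, since its constants in {\bf(C)} tend to $L$ and $K$. The paths of $Z$ are c\`adl\`ag, so Gronwall's inequality shows that the scheme converges almost surely to $X_t$. The bound passes to the limit through bounded Lipschitz test functions.
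\end{proof}

The maps in Theorem \ref{conv} correspond to drifts whose Lipschitz constant is of order $1/h$. The order of the exponent does not depend on this, as a drift of Curie--Weiss type shows.

\begin{theorem}\label{lip}
There is a constant $c_\alpha>0$ with the following property. If $N=\lfloor c_\alpha L^{2/\alpha}R^2\rfloor\ge1$, then there are an $L$-Lipschitz drift $b$ on $\R^N$, satisfying \eqref{drift} with $K=L/10$, and a point $x$ with $|x|=R/4$, such that the Euler scheme with noise $\mu_h^{\otimes N}$ and any step $h\le1/L$ satisfies
$$W_1(P^n(x,\cdot),P^n(-x,\cdot))\ge R/16\quad\text{whenever }1+Lnh\le\tfrac14e^{N/32}.$$
\end{theorem}

\begin{proof}
Let $A=L/5$, $r=R/4$, $l=r/\sqrt N$ and $u=N^{-1/2}(1,\dots,1)$. Define
$$S(y)=N^{-1/2}\sum_i\chi_l(y_i),\qquad b(y)=-Ay+A\chi_r(4S(y))u.$$
Since $S$ is $1$-Lipschitz, $b$ is $L$-Lipschitz. The second term of $b$ has norm at most $Ar$, which gives \eqref{drift} with $K=A/2$.

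Start from $x=ru$. Up to the first time at which $S(X_k)<r/4$, we have $X_k=x+U_k$, where $U_0=0$ and $U_{k+1}=(1-Ah)U_k+\zeta_{k+1}$. The coordinates $U^i$ are independent. Each $U_k^i$ is distributed as $s_k\xi$, with $s_k^\alpha\le((\alpha\wedge1)A)^{-1}$.

Consider a window of $\lceil1/(Lh)\rceil$ consecutive times starting at $k_0$. The variables $(1-Ah)^{k_0-k}U_k^i$ are partial sums of independent symmetric variables, and the factor lies in $[1,5/4]$. If $c_\alpha$ is small, then $lL^{1/\alpha}$ is large. L\'evy's maximal inequality then shows that $|U^i_k|$ exceeds $l/4$ during the window with probability at most $1/8$. By Hoeffding's inequality, at most $N/4$ coordinates do so, except with probability $e^{-N/32}$. In that case $S(x+U_k)\ge(\frac9{16}-\frac14)r\ge r/4$ throughout the window.

At most $1+Lnh$ windows cover the times $0,\dots,n$. So $S(X_n)\ge r/4$ with probability at least $3/4$, and $\Ee\chi_{r/4}(S(X_n))\ge r/8$. By symmetry the chain started at $-x$ gives the opposite value. The function $\chi_{r/4}(S)$ is $1$-Lipschitz, and the claim follows.
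\end{proof}

\begin{remark}
Since $k_2=2$, formula \eqref{Talpha} at $\alpha=2$ gives the Gaussian exponent $LR^2/8$ for variance $2h$. For Cauchy coordinates it gives $2L^2R^2/\pi^2$. Thus, in the worst case over drifts and dimensions, independent Cauchy noise is exponentially slower than Gaussian noise as soon as $L>\pi^2/16$. The proof of Theorem \ref{lip} shows why large jumps do not help: each of them moves one coordinate, and a bounded statistic barely notices it.

We do not know the exact constant under a two-sided Lipschitz bound on $b$, nor for asymmetric noise outside condition (c4).
\end{remark}

\section{Appendix}

\begin{lemma}\label{const}
Let $\mu_h$ be the law on $\R$ with characteristic function $e^{-h|t|^\alpha}$, where $\alpha\in(0,2)$. Then $\lim_{h\to0}\Delta_{\mu_h}(I)/h=k_\alpha I^{\alpha/2}$ for every $I>0$.
\end{lemma}

\begin{proof}
By scaling we may take $I=1$. Let $p_h$ be the density of $\mu_h$. Let $n(z)$ be the multiple of $|z|^{-1-\alpha}$ for which $\int(1-\cos tz)n(z)\,dz=|t|^\alpha$. The classical asymptotics $p_1(z)\sim n(z)$ as $|z|\to\infty$ show that $p_h/(hn)$ is bounded, and tends to one locally uniformly on $\R\setminus\{0\}$.

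Put $k(t)=(1+\alpha)(1+t^2)^{-(3+\alpha)/2}$, so that $\int_0^\infty tk(t)\,dt=1$. Define
$$f_*(z)=\int_0^\infty\sin(zt)k(t)\,dt,\qquad\varphi(z)=1-f_*'(z)=\int_0^\infty(1-\cos zt)\,tk(t)\,dt.$$
The function $f_*$ and its first two derivatives are bounded and continuous. Near zero, $f_*=O(|z|)$ and $\varphi=O(|z|^s)$ for any fixed $s\in(1+\alpha/2,\,2\wedge(1+\alpha))$.

Since $((1+t^2)k)'=-(1+\alpha)tk$, integration by parts in $t$ gives $z(f_*''-f_*)=-(1+\alpha)\varphi$. Equivalently,
$$(\varphi n)'=-f_*n\quad\text{on }\R\setminus\{0\}.$$
Integration by parts in $z$ now gives $\int\varphi f_*'n=\int f_*^2n$. The boundary terms vanish because $s>\alpha$. Therefore
$$\int(\varphi^2+f_*^2)n=\int\varphi n=\int_0^\infty t^{1+\alpha}k(t)\,dt=\frac{1+\alpha}2B\Big(1+\frac\alpha2,\frac12\Big)=k_\alpha.$$
Testing with $f_*$ and using dominated convergence, we get $\limsup\Delta_{\mu_h}(1)/h\le k_\alpha$.

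For the opposite bound let $j\in C^1_c(\R\setminus\{0\})$ and $f\in C_b^1$. Then $\int j=\int j(1-f')-\int j'f$, so
$$\Big(\int j\Big)^2\le\mu_h\big((f'-1)^2+f^2\big)\int\frac{j^2+j'^2}{p_h}.$$
Consequently
$$\liminf_{h\to0}\frac{\Delta_{\mu_h}(1)}h\ge\frac{(\int j)^2}{\int(j^2+j'^2)/n}.$$
Take $j=\omega\varphi n$, where $\omega$ is a cut-off function with $\omega=1$ on $\{\eta\le|z|\le1/\eta\}$ and $|\omega'|\le C/|z|$. The function $\varphi^2n/z^2$ is integrable, because $s>1+\alpha/2$. Hence, as $\eta\to0$, the quotient tends to $k_\alpha^2/k_\alpha=k_\alpha$.
\end{proof}

\end{document}
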